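# A short proof that Ryser's bound is nearly attained for every $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haxell and Scott proved that for all sufficiently large $r$ there is an intersecting $r$-partite $r$-uniform hypergraph with cover number at least $r-4$, and at least $r-3$ if $r$ is even. Their proof uses the prime number theorem and the Montgomery–Vaughan theorem on Goldbach's problem. We give a short, self-contained construction from a single affine plane whose order is a power of two. It needs no information about primes and gives $r-3$ for every $r\ge 3$. A small modification gives $r-2$.

## 1. Introduction

A hypergraph is *$r$-partite* if its vertices are partitioned into $r$ classes so that each edge has at most one vertex in each class. It is *intersecting* if every two edges meet. A *cover* is a set of vertices meeting every edge, and $\tau$ denotes the minimum size of a cover.

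For intersecting $r$-partite $r$-uniform hypergraphs, Ryser's conjecture asserted that $\tau\le r-1$. Truncated projective planes attain this value when $r-1$ is a prime power. Abu-Khazneh, Barát, Pokrovskiy and Szabó [1] attained it when $r-2$ is a prime power. Two recent preprints [5, 6] give counterexamples, with $\tau=r$, for certain large $r$ such that $r-1$ is a prime power.

These results concern special values of $r$. The authors of [1] asked whether there is a constant $K$ such that $\tau\ge r-K$ can be achieved for every $r$. Haxell and Scott answered this question.

**Theorem (Haxell and Scott [3, Theorem 6]).** *For every sufficiently large $r$ there is an intersecting $r$-partite $r$-uniform hypergraph with $\tau\ge r-3$ if $r$ is even, and with $\tau\ge r-4$ if $r$ is odd.*

Theirs is the only previous proof that I know. It nests planes of different orders, losing one from the cover number at each step. To keep the loss bounded, they write a large even $r$ as $p_1+p_2+p_3+1$, with primes satisfying $p_2>p_1$ and $p_3>p_1+p_2$. For this they use the prime number theorem and the Montgomery–Vaughan bound on the exceptional set in Goldbach's problem.

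We give a direct proof of the following stronger statement.

**Theorem 1.** *For every $r\ge3$ there is an intersecting $r$-partite $r$-uniform hypergraph with $\tau\ge r-3$.*

The whole proof is in Section 2. It uses one plane, no induction and no analytic number theory. Its only tool is the Jamison–Brouwer–Schrijver bound, which is also used in [3] and whose short proof we include. Section 3, which is not needed for the Haxell–Scott theorem, gains one more.

**Theorem 2.** *For every $r\ge3$ there is an intersecting $r$-partite $r$-uniform hypergraph with $\tau\ge r-2$.*

**The idea.** In the classical example, the vertices are the lines of $\mathbb F_q^2$, the classes are the $q+1$ directions, and the lines through each point form an edge. A smallest cover consists of $q$ parallel lines. We choose $s$ points, and for each of them we add one class that makes every line through that point cost one more. A family of $q$ parallel lines then costs $q+s$. Enforcing these costs takes only two further classes, however large $s$ is. Since $s$ can be almost as large as $q$, powers of two suffice for $q$.

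The device of copying the lines through a point into a new class comes from [1], where it is used for one point. From [3] we take the use of small intersecting hypergraphs attached to a plane, analysed by the Jamison–Brouwer–Schrijver bound. The new ingredient is a majority rule that allows copying at many points at once, with no accumulating loss.

## 2. Proof of Theorem 1

Let $q$ be a prime power. Points and lines are those of the affine plane $\mathbb F_q^2$, and $xy$ denotes the line through distinct points $x$ and $y$.

**Lemma 3 (Jamison [4]; Brouwer and Schrijver [2]).** *If $m$ lines avoid a point $x$ and cover every other point, then $m\ge 2q-2$.*

*Proof.* We give the standard polynomial argument. Let $P(u,v)$ be the product of $m$ polynomials of degree one defining the lines. Then $P$ is nonzero at $x$ and nowhere else, so its sum over $\mathbb F_q^2$ is nonzero. If $m<2q-2$, every monomial $u^iv^j$ of $P$ has $i<q-1$ or $j<q-1$. Since $\sum_{t\in\mathbb F_q}t^i=0$ for $0\le i<q-1$, every such monomial sums to zero, a contradiction. ∎

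### The construction

Let $0\le s\le q-2$, and fix a set $S$ of $s$ points on the parabola $\{(t,t^2):t\in\mathbb F_q\}$. Every line contains at most two points of $S$.

Our hypergraph $H$ has $q+s+3$ classes: one for each of the $q+1$ directions, one for each point of $S$, and two *tag classes*. There are two kinds of vertices.

- Each line $\ell$ has a *copy* in the class of its direction, and a further copy in the class of each point of $\ell\cap S$.
- Each point of $S$ has two *tags*, one in each tag class.

For each line $\ell$, fix a set $W_\ell$ consisting of all copies of $\ell$ and one tag of each point of $\ell\cap S$. If there are two such points, take their tags from different classes. Writing $k=|\ell\cap S|$, we see that $W_\ell$ consists of $k+1$ copies and $k$ tags, all in different classes. A *majority* of $W_\ell$ is a subset of size at least $k+1$.

An *edge at the point $y$* is any set of vertices that has at most one vertex in each class and contains a majority of $W_\ell$ for every line $\ell$ through $y$. The edges of $H$ are the edges at all points.

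Any two points, equal or not, lie on a common line $\ell$, and any two majorities of $W_\ell$ meet. So $H$ is intersecting.

We shall use two types of edges.

**(A)** *Let $y\notin S$, let $\ell$ be a line through $y$, and let $M$ be a majority of $W_\ell$. Then $M$, together with all copies of the other lines through $y$, is an edge at $y$.*

Indeed, the copies of any line form a majority for that line. No class is used twice, since distinct lines through $y$ have distinct directions and share no point of $S$.

**(B)** *Let $y\in S$. Then the tags of $y$, together with all copies of lines through $y$ except those in the class of $y$, form an edge at $y$.*

Indeed, for each line $\ell$ through $y$, this set contains one tag in $W_\ell$ and all but one of the copies of $\ell$. No class is used twice, since distinct lines through $y$ have distinct directions and share no point other than $y$.

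### The cover number

**Proposition 4.** $\tau(H)\ge q+s$.

*Proof.* Let $T$ be a cover. As $q+s\le 2q-2$, we may assume that $|T|<2q-2$. Call a line $\ell$ *heavy* if $T$ contains a majority of $W_\ell$.

**Step 1. At least $q$ lines have a copy in $T$.**

Apply (A) with $M$ the set of copies of $\ell$. It shows that the lines with a copy in $T$ cover all points outside $S$. There are $q^2-s>q(q-1)$ such points, and each line has $q$ points.

**Step 2. Every point of $S$ lies on a heavy line.**

Suppose that $x\in S$ lies on no heavy line. For each $v\in T$ we draw at most one line, as follows.

- If $v$ is a copy of a line that avoids $x$, draw that line.
- If $v$ is a tag of $y$ or a copy of $xy$, for some $y\in S\setminus\{x\}$, draw any line through $y$ that avoids $x$. Here $v$ determines $y$, because no three points of $S$ are collinear.

We claim that every point $y\ne x$ lies on a drawn line. For $y\in S$, this holds because $T$ meets the edge (B) at $y$. For $y\notin S$, put $\ell=xy$. This line is not heavy, so $M=W_\ell\setminus T$ is a majority. Since $T$ meets the corresponding edge (A), it contains a copy of another line through $y$. That line avoids $x$, so it was drawn.

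All drawn lines avoid $x$, so Lemma 3 gives $|T|\ge 2q-2$, a contradiction.

**Step 3. Counting.**

Let $U$ be the set of points of $S$ with no tag in $T$. Then $T$ contains at least $s-|U|$ tags.

Let $\ell$ be a heavy line and put $k=|\ell\cap S|$. The cover $T$ contains at least $k+1$ vertices of $W_\ell$, of which at most $k-|\ell\cap U|$ are tags. Hence it contains at least $1+|\ell\cap U|$ copies of $\ell$. By Steps 1 and 2, the total number of copies in $T$ is therefore at least
$$q+\sum_{\ell\text{ heavy}}|\ell\cap U|\ \ge\ q+|U|.$$
Adding the tags gives $|T|\ge q+s$. ∎

### The choice of parameters

Given $r\ge3$, let $q$ be the power of two with $q+1\le r\le 2q$, and put
$$s=\max(0,\,r-q-3).$$
Then $0\le s\le q-2$, and $\tau(H)\ge q+s\ge r-3$. If $s>0$, then $H$ has exactly $r$ classes. If $s=0$, the tag classes are empty, and only $q+1\le r$ classes are used. In both cases we may regard $H$ as $r$-partite.

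To make $H$ uniform, give each edge a new vertex of its own in every class that it misses. The hypergraph remains intersecting. Its cover number does not decrease, since a new vertex in a cover can be replaced by an old vertex of the same edge. This proves Theorem 1, and with it the theorem of Haxell and Scott. ∎

## 3. Proof of Theorem 2

The second tag class was needed only for lines containing two points of $S$. We remove it by replacing the majorities on these lines with another small family.

Keep $q$, $s$, $S$ and the copies defined above, which we now call *original copies*. Use a single tag class, containing one tag for each point of $S$. For each line $\ell$ we define a family $G_\ell$.

If $|\ell\cap S|\le1$, let $G_\ell$ be the family of majorities of $W_\ell$, as before.

Suppose that $\ell\cap S=\{a,b\}$. Let $d,\alpha,\beta$ be the original copies of $\ell$ in the classes of its direction, of $a$ and of $b$, respectively. Add two more copies of $\ell$: a vertex $d'$ in the class of $d$, and a vertex $\alpha'$ in the class of $\alpha$. Let $W_\ell$ consist of these five copies and the tags $t_a,t_b$ of $a,b$. Let $G_\ell$ consist of the seven rows of this table.

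| | direction class | class of $a$ | class of $b$ | tag class |
|---|:-:|:-:|:-:|:-:|
| $E_0$ | $d$ | $\alpha$ | $\beta$ | |
| $E_1$ | $d$ | | $\beta$ | $t_a$ |
| $E_2$ | | $\alpha$ | $\beta$ | $t_a$ |
| $E_3$ | $d'$ | $\alpha$ | | $t_a$ |
| $E_4$ | $d$ | $\alpha'$ | | $t_a$ |
| $E_5$ | $d$ | $\alpha$ | | $t_b$ |
| $E_6$ | $d'$ | $\alpha'$ | $\beta$ | $t_b$ |

For every line $\ell$, each member of $G_\ell$ is a subset of $W_\ell$ with at most one vertex in each class. The set $W_\ell$ still contains exactly one tag of each point of $\ell\cap S$, and no other tags.

**Lemma 5.** *For every line $\ell$ the following hold.*

1. *The family $G_\ell$ is intersecting.*
2. *The set of original copies of $\ell$ belongs to $G_\ell$. For each $y\in\ell\cap S$, so does the set obtained from it by replacing the copy in the class of $y$ with the tag of $y$.*
3. *$\tau(G_\ell)\ge|\ell\cap S|+1$.*

*Proof.* All three statements are immediate for majorities, so consider the table.

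For (1), the rows $E_1,\dots,E_4$ share $t_a$. Each of them contains $d$ or $\alpha$, while $E_0$ and $E_5$ contain both. Finally, $E_6$ meets $E_0,E_1,E_2$ in $\beta$, and it meets $E_3,E_4,E_5$ in $d',\alpha',t_b$, respectively.

The sets required in (2) are $E_0$, $E_1$ and $E_5$.

For (3), suppose that two vertices cover $G_\ell$. Neither is $t_a$, since $E_0,E_5,E_6$ avoid $t_a$ and have no common vertex. To meet $E_3$ and $E_4$, the pair must therefore be $\{d',d\}$, $\{d',\alpha'\}$, $\{\alpha,d\}$ or $\{\alpha,\alpha'\}$. These pairs miss $E_2$, $E_0$, $E_6$ and $E_1$, respectively. ∎

Define $H'$ in the same way as $H$, with "member of $G_\ell$" in place of "majority of $W_\ell$". It has $q+s+2$ classes, and it is intersecting by Lemma 5(1). By Lemma 5(2), the sets in (A) and (B) are still edges, where now $M\in G_\ell$ and all other copies used are the original ones.

Given a cover $T$ of $H'$, call $\ell$ *heavy* if $T$ meets every member of $G_\ell$. The proof of Proposition 4 used only two facts about heaviness, and both still hold.

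- In Step 2: if $\ell$ is not heavy, then some $M\in G_\ell$ is disjoint from $T$. This is now the definition.
- In Step 3: if $\ell$ is heavy, then $|T\cap W_\ell|\ge|\ell\cap S|+1$. This is Lemma 5(3).

So the same three steps, with $d'$ and $\alpha'$ counted as copies of their line, give $\tau(H')\ge q+s$.

Given $r\ge3$, again let $q$ be the power of two with $q+1\le r\le2q$, and now put $s=\max(0,\,r-q-2)$. Then $0\le s\le q-2$, the hypergraph $H'$ has at most $r$ nonempty classes, and $\tau(H')\ge r-2$. Making it $r$-uniform as before proves Theorem 2. ∎

## References

[1] A. Abu-Khazneh, J. Barát, A. Pokrovskiy and T. Szabó, A family of extremal hypergraphs for Ryser's conjecture, *J. Combin. Theory Ser. A* **161** (2019), 164–177.

[2] A. E. Brouwer and A. Schrijver, The blocking number of an affine space, *J. Combin. Theory Ser. A* **24** (1978), 251–253.

[3] P. E. Haxell and A. D. Scott, A note on intersecting hypergraphs with large cover number, *Electron. J. Combin.* **24**(3) (2017), P3.26.

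[4] R. E. Jamison, Covering finite fields with cosets of subspaces, *J. Combin. Theory Ser. A* **22** (1977), 253–266.

[5] OpenAI, A counterexample to Ryser's covering conjecture, preprint, September 2026, github.com/openai/math.

[6] OpenAI, Balanced counterexamples to Ryser's conjecture at prime orders, preprint, September 2026, github.com/openai/math.
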